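# Global Solutions of the Ocean Primitive Equations with the Unregularized Gent–McWilliams–Redi Parametrization and a Nonlinear Equation of State

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Korn and Titi proved global well-posedness of the ocean primitive equations with the Gent–McWilliams–Redi parametrization after mollifying the density inside the eddy operators. We remove the mollifier. We allow two active tracers, a general nonlinear equation of state such as TEOS-10, large data and arbitrary stratification. With Cox's slope clipping and the standard choice of coefficients, weak solutions exist globally in time. For a continuous version of the clipping, in a periodic channel and for regular data, the velocity of every weak solution is strong. The tracer gradients are then Hölder continuous off a closed set of zero four-dimensional parabolic Hausdorff measure. Singularities can occur only where the gradients of temperature and salinity compensate. A pointwise limiter at such fronts, which leaves the buoyancy flux unchanged, yields global well-posedness. This limiter is not needed if the maximal slope is small or if the equation of state has no cabbeling. The proofs rest on the monotonicity of the flux of locally referenced buoyancy.*

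## 1 Introduction

Ocean climate models solve the primitive equations together with a closure for the mesoscale eddies that they do not resolve. The standard closure combines the isoneutral diffusion of Redi [Re] with the eddy-induced advection of Gent and McWilliams [GM]. For the velocity $u=(v,w)$, the pressure $p$, the temperature $\theta$ and the salinity $S$, the system reads

$$
\begin{aligned}
&\partial_t v+(u\cdot\nabla)v+\nabla_h p+fv^\perp-\nu_1\Delta_h v-\nu_2\partial_z^2v=0,\\
&\partial_zp=B(\theta,S,z),\qquad \nabla\cdot u=0,\\
&\partial_t\theta+u\cdot\nabla\theta=\nabla\cdot\big(\mathbb K(N)\nabla\theta\big),\\
&\partial_tS+u\cdot\nabla S=\nabla\cdot\big(\mathbb K(N)\nabla S\big),\qquad N=B_\theta\nabla\theta+B_S\nabla S .
\end{aligned}\tag{1.1}
$$

Here $\nabla$ is the three-dimensional and $\nabla_h$ the horizontal gradient, $f\in\mathbb R$ and $\nu_1,\nu_2>0$. The buoyancy $B$ is given by the equation of state. The matrix $\mathbb K(N)$ is the sum of the Redi and Gent–McWilliams tensors. It depends on the slope of the plane orthogonal to $N$, so the tracer equations form a quasilinear system whose coefficients depend on both gradients.

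For constant $\mathbb K$, weak solutions were constructed by Lions, Temam and Wang [LTW]. Global strong well-posedness is due to Cao and Titi [CT], and was extended to nonlinear equations of state by Korn [Ko]. Wang and Ziane [WZ] recently treated a degenerate diffusion along prescribed sloping surfaces. The Gent–McWilliams term has been studied, locally in time and for a single stably stratified density, by Bianchini and Duchêne [BD] and by Adim, Bianchini and Duchêne [ABD].

The work closest to ours is that of Korn and Titi [KT]. They proved existence of weak solutions and global strong well-posedness when the slopes are computed from a mollified density. They need the mollifier already for weak solutions. They regard the unregularized model as beyond the reach of analysis, and ask whether the need for smoothing comes from their method or from the parametrization [KT, Sections 1 and 2]. We know of no earlier existence theorem for the two-tracer system (1.1) with a nonlinear equation of state.

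In this paper nothing is smoothed: the flux at a point depends only on the tracers and their gradients at that point. Slopes are limited pointwise, as they are in ocean models. We prove three theorems.

* **Global weak solutions** exist for finite-energy velocities and bounded tracers (Theorem 5.2). This covers Redi's original tensor, and the complete parametrization with the slope clipping of Cox [Co].
* **Partial regularity and weak–strong uniqueness** hold (Theorem 5.3). The singular set is too small to contain a moving surface, and all its points are density compensated.
* **Global well-posedness** holds for arbitrary mixing coefficients if the fluxes are limited at almost perfectly compensated fronts. It holds without this limiter for a small maximal slope, or in the absence of cabbeling (Theorem 5.4).

The proofs use three observations.

1. The pair of tracer fluxes need not be a monotone function of the pair of gradients. However, the buoyancy flux $F(N)=\mathbb K(N)N$ is strongly monotone, and Cox's clipping preserves this property even for unstable stratification (Lemma 4.2).
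2. Every constant linear combination of $\theta$ and $S$ obeys a variance balance. We pass to the limit in all these balances first, and only afterwards choose the combination $(B_\theta,B_S)$, point by point. This gives compactness of $N$ without differentiating $B_\theta$ or $B_S$ (Lemma 4.6).
3. Near each point, the locally referenced buoyancy solves a scalar monotone equation, up to an error that is quadratic in the tracers. The system is therefore triangular at small scales.

The tools that exploit this structure are classical. The compactness argument is a variant of the div–curl inequality for Young measures in [DHM], with matrix bounds as in H-convergence [MT]. The regularity argument follows the excess-decay method for parabolic systems [GS, DM].

Theorems 5.3 and 5.4 are proved in a horizontally periodic domain, for smoother data than in [KT]. The particular taper of [KT] is not monotone and is not covered (Remark 4.3). Whether the singular set is always empty without the front limiter remains open (Remark 5.8).

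**Organization of the paper.** Sections 2 and 3 describe the physical setting and the equation of state. Section 4 defines the closures and establishes their structure. Section 5 states and proves the main results.

## 2 Physical and Modelling Background

Eddies mix tracers mainly along neutral planes, which are orthogonal to $N$, and they tend to flatten these planes. The slope of a neutral plane becomes infinite when the stratification vanishes. Ocean models therefore clip the slope at a maximal value $s$, typically near $10^{-2}$, or taper the coefficients [Co, GGS, MIT]. They also enhance the vertical diffusivity in unstable columns. A common choice sets the Gent–McWilliams coefficient equal to the isoneutral diffusivity [Gr].

The equation of state is nonlinear in $(\theta,S)$, which causes *cabbeling*. Its coefficients depend on depth, which causes *thermobaricity* [Mc]. Write $J^\theta=\mathbb K\nabla\theta$ and $J^S=\mathbb K\nabla S$. For smooth solutions the buoyancy $b=B(\theta,S,z)$ satisfies

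$$
\partial_tb+u\cdot\nabla b=\nabla\cdot F(N)-\nabla B_\theta\cdot J^\theta-\nabla B_S\cdot J^S+wB_z,\qquad N=\nabla b-B_ze_3 .
$$

The source is quadratic in the tracer gradients, so the energy estimate bounds it only in $L^1$. It can also destroy static stability. A global theory must therefore allow every sign of the stratification.

The source is controlled by $|N|^2$ and lower-order terms unless $B_\theta\nabla\theta$ and $B_S\nabla S$ nearly cancel. Such *compensated fronts* are observed in the ocean [RF]. We will see that they are the only possible obstruction to regularity.

## 3 Ocean Thermodynamics

The ocean occupies $\Omega=M\times(-h,0)$, where $M$ is a smooth bounded planar domain or the torus $\mathbb T^2$. We write $x=(x_h,z)$, $y=(x,t)$, $Q=\Omega\times(0,T)$ and $C=(\theta,S)$.

**Hypothesis on the Equation of State.** The admissible values of $C$ form a compact rectangle $I=I_\theta\times I_S$. The function $B$ is of class $C^2$ near $I\times[-h,0]$.

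This holds for $B=-g\rho(\theta,S,p_{st}(z))/\rho_0$ with the TEOS-10 density [TEOS] used in [KT]. We extend $B$ to a compactly supported $C^2$ function on $\mathbb R^3$. Only for the front limiter do we also assume

$$
B_\theta\ne0\quad\text{and}\quad B_S\ne0\qquad\text{on } I\times[-h,0].\tag{3.1}
$$

This excludes the density maximum of cold brackish water.

Put $\beta=(\beta_1,\beta_2)=(B_\theta,B_S)$. We regard $\xi=\nabla C$ and $J$ as $3\times2$ matrices with columns $\xi^\theta,\xi^S$ and $J^\theta,J^S$. Then

$$
N=\xi\beta=(P,q),\qquad P\in\mathbb R^2,\quad q\in\mathbb R .
$$

The stratification is stable where $q>0$, and the neutral slope is $-P/q$. This is the locally referenced slope used in ocean models [G+]. It agrees with the slope of the in-situ density, used in [KT], when $B$ does not depend on $z$.

## 4 Ocean Eddy Parametrization

### 4.1 The Eddy Tensors

Let $0<K_D<K_I$ and $\kappa\ge0$. For a slope $L\in\mathbb R^2$ put $n_L=(-L,1)/\sqrt{1+|L|^2}$. The Redi tensor has a *full* and a *small-slope* version:

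$$
\mathbb K_{iso}(L)=K_I\,\mathrm{Id}-(K_I-K_D)\,n_L\otimes n_L
\qquad\text{or}\qquad
\mathbb K_{iso}(L)=\begin{pmatrix}K_I\,\mathrm{Id}&K_IL\\K_IL^T&K_D+K_I|L|^2\end{pmatrix}.
$$

In both cases we add the skew Gent–McWilliams tensor [Gr] and set

$$
\mathbb E(L)=\mathbb K_{iso}(L)+\kappa\begin{pmatrix}0&-L\\L^T&0\end{pmatrix},\qquad
\mathbb K_0=\mathbb E(0)=\operatorname{diag}(K_I,K_I,K_D).
$$

### 4.2 Monotone Closures and Slope Clipping

**Definition 4.1 (Monotone Closure).** Let $\Sigma\subset\mathbb R^3$ be a closed null set. A continuous map $\mathbb K:\mathbb R^3\setminus\Sigma\to\mathbb R^{3\times3}$ is a *monotone closure* if there are $\lambda,\Lambda>0$ such that, with $F(N)=\mathbb K(N)N$,

$$
|\mathbb K(N)\zeta|\le\Lambda|\zeta|,\qquad \mathbb K(N)\zeta\cdot\zeta\ge\lambda|\zeta|^2,\tag{4.1}
$$

$$
(F(N)-F(N'))\cdot(N-N')\ge\lambda|N-N'|^2\tag{4.2}
$$

for all $N,N'\notin\Sigma$ and $\zeta\in\mathbb R^3$. It is a *Lipschitz closure* if, in addition, $\Sigma=\emptyset$ and both $\mathbb K$ and $F$ are Lipschitz continuous.

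We always choose $\lambda,\Lambda$ so that $\mathbb K_0$ also satisfies (4.1). For a maximal slope $s>0$ we use two auxiliary constants. For the small-slope tensor they are $K_*=K_\flat=K_I$. For the full tensor they are $K_*=(K_I-K_D)/(1+s^2)$ and $K_\flat=(K_I-K_D)/3$.

**Lemma 4.2 (Monotonicity of the Buoyancy Flux).**

*i) (Redi's tensor.) The map $\mathbb K(N)=K_I\,\mathrm{Id}-(K_I-K_D)N\otimes N/|N|^2$ is a monotone closure with $\Sigma=\{0\}$.*

*ii) (Cox's clipping.) Let $s>0$ and $0<\kappa\le K_*$. Then*

$$
\mathbb K(N)=\mathbb E(L),\qquad L=-\frac{P}{\max\{q,\,|P|/s\}},
$$

*is a monotone closure with $\Sigma=\{P=0,\ q\le0\}$.*

*iii) (Continuous clipping with convective mixing.) Let $\kappa>0$, $0<s\le\frac12$, $q_0>0$, $K_c\ge0$ and $\gamma=2\kappa/K_\flat$. Put*

$$
d=\max\{q,\ |P|/s,\ q_0,\ -\gamma q\},\qquad
j(q)=\min\Big\{K_cq,\ \big(K_cq_0-\tfrac{K_D}2(q-q_0)\big)_+\Big\},
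$$

$$
\mathbb K(N)=\mathbb E(-P/d)+\frac{j(q)}q\,e_3\otimes e_3 .
$$

*There is $c_*=c_*(K_I,K_D,\kappa)$ such that $\mathbb K$ is a Lipschitz closure whenever $K_D+K_c\ge c_*s^2$.*

Part ii) includes the standard small-slope model with $\kappa=K_I$, for every $s$ and arbitrarily small $K_D>0$. In iii) the extra vertical diffusivity $j(q)/q$ equals $K_c$ for $q\le q_0$ and vanishes for $q\ge q_1:=q_0(1+2K_c/K_D)$. So $\mathbb K$ is exactly the Gent–McWilliams–Redi tensor on $\{q\ge q_1,\ |P|\le sq\}$, and $q_1$ may be arbitrarily small.

*Proof.* Write $\zeta=(\zeta_h,\zeta_3)$. The quadratic form of $\mathbb E(L)$ is at least $K_D|\zeta|^2$ for the full tensor. For the small-slope tensor it equals $K_I|\zeta_h+L\zeta_3|^2+K_D\zeta_3^2$. Since $|L|\le s$ in ii) and iii), condition (4.1) holds in all cases.

*Ad i)* Here $F(N)=K_DN$.

*Ad ii)* Let $\mathbb D=K_D\,\mathrm{Id}$ for the full tensor and $\mathbb D=K_De_3\otimes e_3$ for the small-slope tensor. Where $|P|<sq$ we have

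$$
F=\mathbb DN+\kappa\,(P,\,-|P|^2/q),\qquad
DF\zeta\cdot\zeta=\mathbb D\zeta\cdot\zeta+\kappa|\zeta_h+L\zeta_3|^2 .
$$

Where $|P|>sq$ and $P\ne0$, put $e=P/|P|$. Then $L=-se$ and

$$
F=\mathbb DN+K_*(|P|-sq)\,(e,-s)+\kappa s\,(qe,-|P|).
$$

Decompose $\zeta_h=\zeta_\parallel e+\zeta_\perp$ orthogonally, and let $\vartheta=sq/|P|<1$. Differentiation gives

$$
DF\zeta\cdot\zeta=\mathbb D\zeta\cdot\zeta+K_*(\zeta_\parallel-s\zeta_3)^2+\big(K_*(1-\vartheta)+\kappa\vartheta\big)|\zeta_\perp|^2 .\tag{4.3}
$$

The last coefficient is at least $\min\{\kappa,K_*\}$ if $\kappa\le K_*$ or if $q\ge0$. Under either condition we obtain in both regions

$$
DF\zeta\cdot\zeta\ge K_D\zeta_3^2+\min\{\kappa,K_*\}\,|\zeta_h+L\zeta_3|^2 .\tag{4.4}
$$

This form is uniformly positive definite. The map $F$ is locally Lipschitz off the half-line $\Sigma$, and almost every segment avoids $\Sigma$. Integration along segments and continuity give (4.2).

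*Ad iii)* The slope $L=-P/d$ satisfies $|DL|\le c/d\le c/(1+|N|)$. The functions $j(q)$ and $j(q)/q$ are Lipschitz. Hence $\mathbb K$ and $F$ are Lipschitz, and it remains to show that $DF$ is uniformly positive definite.

For $q>q_0$ the slope is that of ii), and $j'\ge-K_D/2$. So (4.4) holds with $K_D/2$ in place of $K_D$.

Let $q<q_0$ and $\vartheta=q/d\in[-1/\gamma,1]$. We first consider the horizontal block $\partial_PF_h$. Where $d=|P|/s$, its quadratic form is given by (4.3). Elsewhere $d$ does not depend on $P$, and for the small-slope and the full tensor respectively

$$
F_h=\big(K_I(1-\vartheta)+\kappa\vartheta\big)P,\qquad
F_h=\Big(K_D+\frac{(K_I-K_D)(1-\vartheta)}{1+|L|^2}+\kappa\vartheta\Big)P .
$$

Since $(1-|L|^2)/(1+|L|^2)^2\ge\frac13$ for $|L|\le\frac12$, in every case

$$
\partial_PF_h\ \ge\ \min\{K_\flat,\ K_\flat(1-\vartheta)+\kappa\vartheta\}\ \ge\ c_0:=\min\{\kappa,\ K_\flat/2\}.
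$$

From now on constants depend only on $K_I,K_D,\kappa$. We have

$$
|\partial_PL|\le c/d,\qquad |\partial_qL|\le cs/d,\qquad |P|\le sd,\qquad |q|\le cd .
$$

The diagonal blocks of $\mathbb E(L)-\mathbb K_0$ vanish to second order at $L=0$, and the off-diagonal blocks to first order. Therefore $|\partial_qF_h|+|\partial_PF_3|\le cs$ and $\partial_qF_3\ge K_D+K_c-cs^2$. It follows that

$$
DF\zeta\cdot\zeta\ge\tfrac12c_0|\zeta_h|^2+(K_D+K_c-cs^2)\zeta_3^2 .
$$

Take $c_*=2c$. ∎

**Remark 4.3 (Role of Monotonicity).** If $DF(N)\zeta\cdot\zeta<0$, the linearized buoyancy equation is backward parabolic for wave vectors parallel to $\zeta$. Thus (4.2) is the natural parabolicity condition.

It forces vertical mixing in unstable columns. Suppose a closure equals the exact small-slope tensor at $N=(P,q)$ with $q>0$, and has the flux $(0,-K_vq)$ at $N'=(0,-q)$. Then

$$
(F(N)-F(N'))\cdot(N-N')=2(K_D+K_v)q^2-\kappa|P|^2 .
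$$

Admitting slopes up to $s$ therefore requires $K_D+K_v\ge\kappa s^2/2$. Cox's clipping supplies $K_v=K_D+K_Is^2$ by itself. A taper that depends only on $|q|$, as in [KT], has $K_v=K_D$ and is not monotone at steep slopes.

**Boundary cut-off.** As in [KT], the parametrization may be switched off near the boundary. For a smooth $\chi:\overline\Omega\to[0,1]$ we put

$$
\mathbb K(x,N)=\mathbb K_0+\chi(x)\big(\mathbb K(N)-\mathbb K_0\big),\qquad F(x,N)=\mathbb K(x,N)N .
$$

This preserves (4.1) and (4.2). The choice $\chi\equiv1$ is allowed, and we make it whenever $\Sigma\ne\emptyset$.

**Undefined slopes.** In Lemma 4.2 i) and ii) the formulas read $0/0$ on $\Sigma$. There we use a Filippov-type convention. Let $\mathbf F(N)$ be the convex hull of the cluster values of $F$ at $N$. With $\mu=\Lambda^2/\lambda$, define

$$
\mathcal M=\big\{A:\ |A\zeta|^2+\Lambda^2|\zeta|^2\le2\mu\,A\zeta\cdot\zeta\ \text{ for all }\zeta\big\}
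=\big\{A:\ |A-\mu\,\mathrm{Id}|\le(\mu^2-\Lambda^2)^{1/2}\big\},
$$

where the norm is the operator norm. This is a compact convex set of uniformly elliptic matrices, and it contains every matrix satisfying (4.1). The set of admissible tensors is

$$
\mathcal K(x,N)=\{\mathbb K(x,N)\}\quad(N\notin\Sigma),\qquad
\mathcal K(x,N)=\{A\in\mathcal M:\ AN\in\mathbf F(N)\}\quad(N\in\Sigma).
$$

The sets $\mathcal K(x,N)$ are convex, and the graph of $\mathcal K$ is closed. Inequality (4.2) passes to cluster values and to convex combinations, so

$$
(AN-A'N')\cdot(N-N')\ge\lambda|N-N'|^2\qquad\text{for }A\in\mathcal K(x,N),\ A'\in\mathcal K(x,N').\tag{4.5}
$$

For Lipschitz closures no convention is involved.

### 4.3 A Limiter for Compensated Fronts

The following modification enters only one part of Theorem 5.4.

**Definition 4.4 (Front Limiter).** Let $\mathbb K$ be a Lipschitz closure, assume (3.1), and let $R\ge R_0:=(1+4\Lambda/\lambda)/\min|B_\theta|$. Put

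$$
\psi(\varrho)=\min\Big\{1,\Big(1-\frac\lambda{4\Lambda}\log\varrho\Big)_+\Big\},\qquad
\mathbb K_R=\mathbb K_0+\psi\Big(\frac{|\xi^\theta|}{R(1+|N|)}\Big)\big(\mathbb K(x,N)-\mathbb K_0\big),
$$

where $N=\xi\beta$ and $\psi(0)=1$. The limited flux $J_R(x,\beta,\xi)$ has the columns

$$
J_R^\theta=\mathbb K_R\xi^\theta=:\mathcal H_R(x,N,\xi^\theta),\qquad
J_R^S=\mathbb K_R\xi^S+\beta_2^{-1}\big(\mathbb K(x,N)-\mathbb K_R\big)N .
$$

We write $J_\infty=\mathbb K(x,N)\xi$ and $\mathcal H_\infty(x,N,\zeta)=\mathbb K(x,N)\zeta$ for the unlimited flux. For $R=\infty$ we do not assume (3.1).

The limiter acts only where $|\nabla\theta|>R(1+|N|)$. It does not restrict large gradients as such, only almost perfect compensation.

### 4.4 Properties of the Eddy Fluxes

**Lemma 4.5 (Triangular Structure).** *Let $\mathbb K$ be a Lipschitz closure, let $R\le\infty$ be as in Definition 4.4, and let $\beta$ be a value of $(B_\theta,B_S)$ on $I\times[-h,0]$. Call a matrix elliptic if it satisfies (4.1) with the constants $\lambda/2$ and $2\Lambda$.*

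*i) We have $J_R\beta=F(x,N)$. Moreover $J_R^\theta=A^\theta\xi^\theta$ and $J_R^S=A^S\xi^S$ with elliptic matrices $A^\theta,A^S$.*

*ii) The matrix $D_\zeta\mathcal H_R(x,N,\zeta)$ is elliptic for almost every $\zeta$, and*

$$
|\mathcal H_R(x,N,\zeta)-\mathcal H_R(x',N',\zeta)|\le c\,|\zeta|\,(|x-x'|+|N-N'|).
$$

*If $R<\infty$, then also $|\mathcal H_R(x,N,\zeta)-\mathbb K_0\zeta|\le cR(1+|N|)$.*

*iii) For every $\ell>0$ there are $\Theta,c_\ell>0$ with the following property. Let $|\xi'|\le\ell$, let $\xi$ be arbitrary, and put $\hat\xi=\xi-\xi'$ and $\hat J=J_R(x,\beta,\xi)-J_R(x,\beta,\xi')$. Then, with $W(\beta)=\mathrm{Id}+\Theta\,\beta\otimes\beta$,*

$$
|\hat J|\le c_\ell|\hat\xi|,\qquad \big(\hat J\,W(\beta)\big):\hat\xi\ \ge\ \tfrac\lambda4|\hat\xi|^2 .
$$

*Proof. Ad i)* The first identity follows from the definition. The matrix $\mathbb K_R$ is a convex combination of $\mathbb K$ and $\mathbb K_0$, so it satisfies (4.1). If $\mathbb K_R\ne\mathbb K$, then $|\xi^\theta|\ge R|N|$. Hence

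$$
|\beta_2\xi^S|\ge(R|\beta_1|-1)|N|\ge4\Lambda|N|/\lambda .
$$

So the second term of $J_R^S$ has length at most $\frac\lambda2|\xi^S|$, and it can be written as a matrix of norm at most $\lambda/2$ applied to $\xi^S$.

*Ad ii)* Since $|\varrho\psi'(\varrho)|\le\lambda/(4\Lambda)$, we have $|D_\zeta\mathcal H_R-\mathbb K_R|\le\lambda/2$. For the same reason $\mathbb K_R$ is Lipschitz in $(x,N)$, uniformly in $\zeta$. The last assertion holds because $\psi$ has bounded support.

*Ad iii)* Put $\hat N=\hat\xi\beta$. By ii), $\hat J^\theta=A\hat\xi^\theta+O(\ell|\hat N|)$ with an elliptic matrix $A$. If $R=\infty$, we can take $A=\mathbb K(x,\xi\beta)$, and the same formula holds for $\hat J^S$. If $R<\infty$, part i) and the Lipschitz continuity of $F$ give

$$
\beta_2\hat J^S=\hat J\beta-\beta_1\hat J^\theta=\beta_2A\hat\xi^S+O\big((1+\ell)|\hat N|\big).
$$

In both cases $\hat J=A\hat\xi+O((1+\ell)|\hat N|)$, which gives the first bound. By (4.2),

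$$
(\hat JW):\hat\xi=\hat J:\hat\xi+\Theta\,\hat J\beta\cdot\hat N
\ge\tfrac\lambda2|\hat\xi|^2-c(1+\ell)|\hat N||\hat\xi|+\Theta\lambda|\hat N|^2 .
$$

Choose $\Theta$ large. ∎

**Lemma 4.6 (Weak Closedness).** *Let $\xi_n\rightharpoonup\xi$ and $J_n\rightharpoonup J$ in $L^2(Q)$. Assume that for all $a\in\mathbb R^2$ and $0\le\phi\in C_c^\infty(Q)$,*

$$
\limsup_{n\to\infty}\int_Q\phi\,J_na\cdot\xi_na\ \le\ \int_Q\phi\,Ja\cdot\xi a .\tag{4.6}
$$

*i) Let $\mathbb K$ be a monotone closure. Suppose that $\beta^n\to\beta$ in measure and that $J_n=\mathbb A_n\xi_n$ with $\mathbb A_n\in\mathcal M$. Suppose also that the distance of $(x,\xi_n\beta^n,\mathbb A_n)$ from the graph of $\mathcal K$ tends to zero in measure. Then $J=\mathbb A\xi$ with a measurable $\mathbb A\in\mathcal K(x,\xi\beta)$.*

*ii) In the setting of Definition 4.4, suppose that $J_n=J_{R_n}(x,\beta^n,\xi_n)$ and $R_n\to R\le\infty$. Suppose that $\beta^n$ takes values as in Lemma 4.5 and converges uniformly to a continuous $\beta$. Then $J=J_R(x,\beta,\xi)$.*

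*Proof. Ad i)* A subsequence of $(\xi_n,\mathbb A_n)$ generates a Young measure [Ba]. Denote its variables by $(X,A)$ and its mean at $y\in Q$ by $\langle\cdot\rangle$. For almost every $y$ it has finite second moments and is concentrated on $\{A\in\mathcal K(x,X\beta(y))\}$. Moreover $\xi=\langle X\rangle$ and $J=\langle AX\rangle$.

The function $AXa\cdot Xa$ is nonnegative for $A\in\mathcal M$. Lower semicontinuity and (4.6) therefore give

$$
\langle AXa\cdot Xa\rangle\le Ja\cdot\xi a\qquad\text{almost everywhere.}\tag{4.7}
$$

Outside one null set this holds for all rational $a$, and then by continuity for all $a\in\mathbb R^2$.

Fix such a point $y$ and choose $a=\beta(y)$. Let $N=\xi\beta$ and $A_0\in\mathcal K(x,N)$. By (4.5) and (4.7),

$$
\lambda\langle|X\beta-N|^2\rangle\le\big\langle(AX\beta-A_0N)\cdot(X\beta-N)\big\rangle=\langle AX\beta\cdot X\beta\rangle-J\beta\cdot N\le0 .
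$$

Thus $X\beta=N$ on the support of the measure. If $N\notin\Sigma$, then $A=\mathbb K(x,N)$ there, and $J=\mathbb K(x,N)\xi$.

If $N\in\Sigma$, then $J\beta=\langle AN\rangle\in\mathbf F(N)$ by convexity. Jensen's inequality, the definition of $\mathcal M$ and (4.7) give $|Ja|^2+\Lambda^2|\xi a|^2\le2\mu\,Ja\cdot\xi a$. Equivalently,

$$
|(J-\mu\xi)a|\le(\mu^2-\Lambda^2)^{1/2}|\xi a|\qquad\text{for all }a .
$$

Let $\xi^+$ be the Moore–Penrose inverse, and put $\mathbb A=\mu\,\mathrm{Id}+(J-\mu\xi)\xi^+$. This matrix is measurable in $y$. The last inequality shows that $\mathbb A\in\mathcal M$ and $\mathbb A\xi=J$. In particular $\mathbb AN=J\beta\in\mathbf F(N)$.

*Ad ii)* By a partition of unity, (4.6) extends to continuous functions $a(y)$. It can be written as

$$
\limsup_{n\to\infty}\int_Q\phi\,J_na\cdot(\xi_n-\xi)a\le0 .
$$

Put $N_n=\xi_n\beta^n$ and $N=\xi\beta$. Then $J_n\beta-F(x,N_n)$ and $\xi_n\beta-N_n$ tend to zero in $L^2$. The choice $a=\beta$ thus gives

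$$
\limsup_{n\to\infty}\int_Q\phi\,\big(F(x,N_n)-F(x,N)\big)\cdot(N_n-N)\le0 ,
$$

so $N_n\to N$ in $L^2_{loc}$.

By dominated convergence, $\mathcal H_{R_n}(x,N_n,\xi^\theta)$ now converges strongly in $L^2$. The choice $a=(1,0)$ gives

$$
\limsup_{n\to\infty}\int_Q\phi\,\big(\mathcal H_{R_n}(x,N_n,\xi_n^\theta)-\mathcal H_{R_n}(x,N_n,\xi^\theta)\big)\cdot(\xi_n^\theta-\xi^\theta)\le0 .
$$

By Lemma 4.5 ii), $\xi_n^\theta\to\xi^\theta$ in $L^2_{loc}$. By (3.1) the same holds for $\xi_n^S$, and the assertion follows. ∎

## 5 Existence and Regularity Results for the Unregularized System

**Boundary Conditions.** On the surface $\Gamma_u$ and on the bottom we impose $\partial_zv=0$ and $w=0$. On the lateral boundary, if there is one, we impose $v\cdot\vec n=0$ and $\partial_{\vec n}v\times\vec n=0$. The normal tracer fluxes vanish, except that

$$
J^\theta\cdot e_3=-k_\theta(\theta-\theta^*)\qquad\text{on }\Gamma_u .
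$$

Here $k_\theta\ge0$, and $\theta^*:\overline M\to I_\theta$ is smooth.

**Function Spaces.** Let $\mathcal V$ consist of all $\Phi\in C^\infty(\overline\Omega)^2$ with $\Phi\cdot\vec n=0$ on the lateral boundary and $\nabla_h\cdot\int_{-h}^0\Phi\,dz=0$. Let $H$ and $V$ be its closures in $L^2$ and $H^1$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, and

$$
w[\Phi]=-\int_{-h}^z\nabla_h\cdot\Phi\,dz',\qquad
\mathfrak a(v,\Phi)=\nu_1(\nabla_hv,\nabla_h\Phi)+\nu_2(\partial_zv,\partial_z\Phi).
$$

Throughout, $u=(v,w[v])$. This field is divergence free and tangent to $\partial\Omega$.

**Definition 5.1 (Weak and Strong Solutions).**

i) A pair $(v,C)$ is a *weak solution* of (1.1) with data $(v_0,C_0)$ if the following holds.

The velocity $v\in L^2(0,T;V)$ is weakly continuous in $H$, and $v(0)=v_0$. With $b=B(C,z)$ it satisfies, for all $\Phi\in\mathcal V$ and in the sense of distributions,

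$$
\frac d{dt}(v,\Phi)-(u\otimes v,\nabla\Phi)+(fv^\perp,\Phi)+\mathfrak a(v,\Phi)=(b,w[\Phi]),\tag{5.1}
$$

and, for all $t$,

$$
\tfrac12\|v(t)\|^2+\int_0^t\mathfrak a(v,v)\le\tfrac12\|v_0\|^2+\int_0^t(b,w).\tag{5.2}
$$

The tracers $C\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$ take values in $I$, and $C(0)=C_0$. For all $\varphi\in H^1(\Omega)^2$ and almost every $t$,

$$
\langle\partial_tC,\varphi\rangle+(J-u\otimes C,\nabla\varphi)+k_\theta\int_{\Gamma_u}(\theta-\theta^*)\varphi^\theta=0 .\tag{5.3}
$$

Here $J=\mathbb A\nabla C$ with a measurable $\mathbb A\in\mathcal K(x,N)$. In particular $J=\mathbb K(x,N)\nabla C$ wherever the closure is defined. For the *limited system* we require $J=J_R(x,\beta,\nabla C)$ instead.

ii) A weak solution is *strong* if $v,C\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$ and $\nabla C$ is Hölder continuous on $\overline Q$.

### 5.1 Statement of Main Results

In all statements $T>0$ is arbitrary and $B$ satisfies the hypothesis of Section 3.

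**Theorem 5.2 (Global Existence of Weak Solutions).** *Let $\mathbb K$ be a monotone closure, for instance one of those in Lemma 4.2. Let $v_0\in H$, and let $C_0:\Omega\to I$ be measurable. Then (1.1) has a weak solution on $[0,T]$.*

The remaining results concern the **regular setting**:

* $M=\mathbb T^2$, the closure is Lipschitz, and $\chi$ vanishes near $\partial\Omega$;
* $v_0\in V\cap W^{1,\infty}(\Omega)$;
* $C_0\in C^2(\overline\Omega;I)$ satisfies the boundary conditions.

There is no smallness condition and no condition on the stratification. For $y_0=(x_0,t_0)$ we write

$$
Q_r=Q_r(y_0)=\{|x-x_0|<r,\ t_0-r^2<t<t_0\},\qquad [g]_r=\Big(\frac1{|Q_r|}\int_{Q_r}|g|^2\Big)^{1/2}.
$$

A point of $\overline Q$ is *regular* if $\nabla C$ is Hölder continuous in a relative neighbourhood of it. The other points form the compact *singular set* $\mathcal S$. We denote by $\mathcal P^k$ the parabolic Hausdorff measure. For it, space-time has dimension five and a moving surface has dimension four.

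**Theorem 5.3 (Partial Regularity and Weak–Strong Uniqueness).** *In the regular setting, every weak solution $(v,C)$ of (1.1) has the following properties.*

*i) The velocity lies in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$, and $C$ is Hölder continuous on $\overline Q$.*

*ii) The set $\mathcal S$ meets neither $\partial\Omega\times[0,T]$ nor $\{t=0\}$, and $\mathcal P^4(\mathcal S)=0$. At every point of $\mathcal S$,*

$$
\limsup_{r\to0}\,r\,[\nabla C]_r^2>0\qquad\text{and}\qquad\liminf_{r\to0}\frac{[N]_r}{[\nabla C]_r}=0 .\tag{5.4}
$$

*iii) The solution is strong on every interval $[0,T']$ that contains no singular time. In particular it is strong for a positive time.*

*iv) If $(v',C')$ is a strong solution with regular data $(v_0',C_0')$, then*

$$
\sup_{[0,T]}\big(\|v-v'\|^2+\|C-C'\|^2\big)\le c\,\big(\|v_0-v_0'\|^2+\|C_0-C_0'\|^2\big).\tag{5.5}
$$

*The constant depends on the solutions only through $\|\nabla C'\|_{L^\infty}$ and the $W^{1,\infty}\times C^2$ norms of the data.*

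**Theorem 5.4 (Global Well-Posedness).** *In the regular setting, consider one of the following problems.*

*a) The limited system, for any $B$ satisfying (3.1) and any $R\in[R_0,\infty)$.*

*b) System (1.1), for any $B$, provided $\sup|\mathbb K-\mathbb K_0|\le\varepsilon_*$. Here $\varepsilon_*>0$ depends only on $K_I$ and $K_D$.*

*c) System (1.1) without cabbeling, that is, with $B=B_0(z)+B_1(z)\theta+B_2(z)S$.*

*Then there is exactly one weak solution on $[0,T]$. It is strong, and it depends continuously on the data in the sense of (5.5).*

*In case a), the limiter is active on a subset of $Q$ of measure at most $c/R^2$. As $R\to\infty$, a subsequence of the solutions converges in $L^2(0,T;V)\times C(\overline Q)$ to a weak solution of (1.1).*

**Corollary 5.5 (Small Maximal Slope).** *Take the closure of Lemma 4.2 iii) with $K_c=0$. There is $s_*=s_*(K_I,K_D,\kappa)>0$ such that for $s\le s_*$ system (1.1) is globally well-posed in the regular setting, for every equation of state and all data.*

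Indeed, $|\mathbb K-\mathbb K_0|\le cs$, and $K_D\ge c_*s^2$ for small $s$. We do not claim that $s_*$ reaches the values used in practice. Theorems 5.2, 5.3 and 5.4 a), c) need no such smallness.

### 5.2 Proof of Theorem 5.2

#### Step 1: *The Variance Inequality*

We first record when (4.6) holds. Let $C_n$ be bounded in $L^2(0,T;H^1)$, converge to $C$ in $L^2(Q)$, and solve

$$
\partial_tC_n+\nabla\cdot(u_n\otimes C_n)+\varepsilon_n\Delta^2C_n=\nabla\cdot J_n\quad\text{in }\mathcal D'(Q),\qquad 0\le\varepsilon_n\to0 .
$$

Assume that $\nabla\cdot u_n=0$, and that $u_n\rightharpoonup u$ and $J_n\rightharpoonup J$ in $L^2(Q)$. Assume also that $u_n\otimes C_n$ and $\sqrt{\varepsilon_n}\,\nabla^2C_n$ are bounded in $L^2(Q)$. *Then (4.6) holds with $\xi_n=\nabla C_n$.*

To see this, put $\sigma_n=a\cdot C_n$ and test its equation with $\phi\sigma_n$:

$$
\int_Q\phi\,J_na\cdot\nabla\sigma_n=\int_Q\Big(\tfrac12\sigma_n^2(\partial_t\phi+u_n\cdot\nabla\phi)-\sigma_nJ_na\cdot\nabla\phi\Big)-\varepsilon_n\int_Q\nabla^2\sigma_n:\nabla^2(\phi\sigma_n).
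$$

Since $\phi\ge0$, the last term, with its sign, is at most $c\sqrt{\varepsilon_n}$. The first integral on the right converges, because $\sigma_n\to\sigma=a\cdot C$ strongly and $u_n\sigma_n\rightharpoonup u\sigma$ weakly in $L^2$. The limit solves $\partial_t\sigma=\nabla\cdot(Ja-u\sigma)\in L^2(0,T;H^{-1})$. So it satisfies the same identity with $\varepsilon_n=0$, and (4.6) follows.

#### Step 2: *The Approximate System*

Let $V_n\subset\mathcal V$ be increasing finite-dimensional spaces whose union is dense in $\mathcal V$ for the $C^2$ norm. Let $\mathbb K^\varepsilon$ be the convolution of $\mathbb K$, in the variable $N$, with a smooth probability density supported in $\{|N|\le\varepsilon\}$. It is continuous and satisfies (4.1).

We seek $v(t)\in V_n$ solving (5.1) for $\Phi\in V_n$, with $v(0)$ the $L^2$ projection of $v_0$. We seek $C$ solving (5.3) for $\varphi\in H^2$, with $J=\mathbb K^\varepsilon(x,N)\nabla C$ and with the additional term $\varepsilon(\nabla^2C,\nabla^2\varphi)$ on the left. Since $B$ is bounded, testing with $v$ and $C$ gives

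$$
\sup_{[0,T]}\big(\|v\|^2+\|C\|^2\big)+\int_0^T\big(\|\nabla v\|^2+\|\nabla C\|^2+\varepsilon\|\nabla^2C\|^2\big)\le c,\tag{5.6}
$$

with $c$ independent of $n$ and $\varepsilon$.

To solve this problem, use a Galerkin basis for $C$ that is orthogonal in both $L^2$ and $H^2$. Peano's theorem and (5.6) give Galerkin solutions on $[0,T]$. Their time derivatives are bounded in $L^\infty(0,T;V_n)\times L^2(0,T;(H^2)^*)$. By the Arzelà–Ascoli and Aubin–Lions theorems, a subsequence converges strongly in $C([0,T];V_n)\times L^2(0,T;H^1)$. The flux is continuous and has linear growth, so the limit $(v_\varepsilon,C_\varepsilon)$ is a solution.

#### Step 3: *The Limit $\varepsilon\to0$ and the Maximum Principle*

Fix $n$. The bounds on the time derivatives are uniform for $\varepsilon\le1$. Along a subsequence, $v_\varepsilon$ converges in $C([0,T];V_n)$ and $C_\varepsilon$ in $L^2(Q)$. The gradients and fluxes converge weakly in $L^2(Q)$, and $\beta(C_\varepsilon,z)$ converges in measure. The fields $u_\varepsilon$ are uniformly bounded, so Step 1 applies.

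If $N_\varepsilon\to N$, every limit point of $\mathbb K^\varepsilon(x,N_\varepsilon)$ is a convex combination of cluster values of $\mathbb K(x,\cdot)$ at $N$. It therefore lies in $\mathcal K(x,N)$. By compactness, the distance of $(x,N,\mathbb K^\varepsilon(x,N))$ from the graph of $\mathcal K$ tends to zero uniformly for bounded $N$. In view of (5.6), Lemma 4.6 i) applies.

The limit $(v_n,C_n)$ thus satisfies (5.3) with $J_n=\mathbb A_n\nabla C_n$ and $\mathbb A_n\in\mathcal K(x,N_n)$. This holds first for $\varphi\in H^2$ and then, by density, for $\varphi\in H^1$.

Test the temperature equation with $(\theta_n-\max I_\theta)_+$. The transport term vanishes, and the flux and boundary terms are nonnegative. Hence $\theta_n\le\max I_\theta$. The other three bounds follow in the same way, so $C_n$ takes values in $I$.

#### Step 4: *The Limit $n\to\infty$*

For each $\Phi\in\bigcup_kV_k$ the functions $(v_n(t),\Phi)$ are equicontinuous, by (5.1) and (5.6). Together with (5.6) and the compactness of $V\subset H$, this gives a subsequence along which $v_n(t)\rightharpoonup v(t)$ for every $t$ and $v_n\to v$ in $L^2(Q)$. Also $u_n\rightharpoonup u$ in $L^2(Q)$.

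By Step 3, $u_n\otimes C_n$ is bounded in $L^2(Q)$. So $\partial_tC_n$ is bounded in $L^2(0,T;(H^1)^*)$, and we may assume that $C_n\to C$ and $J_n\rightharpoonup J$ in $L^2(Q)$. We can pass to the limit in (5.1), (5.2) and (5.3). Step 1 with $\varepsilon_n=0$ and Lemma 4.6 i) show that $J=\mathbb A\nabla C$ with $\mathbb A\in\mathcal K(x,N)$. ∎

### 5.3 Proof of Theorem 5.3

We use two groups of known results.

**(F1) The momentum equation.** Let $M=\mathbb T^2$, $v_0\in V$ and $b\in L^\infty(Q)\cap L^2(0,T;H^1)$. Then (5.1) has a solution in $C([0,T];V)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)$ with $\partial_zv=0$ on $\partial\Omega$. Its norm is bounded in terms of $T$ and the norms of $v_0$ and $b$. These are the velocity estimates of [CT, Section 3]. See [AHHS, Section 3] for the periodic channel with a prescribed force.

**(F2) Scalar parabolic equations.** Let $\sigma$ be a weak solution of $\partial_t\sigma=\nabla\cdot(A\nabla\sigma+\mathbf g)$ in $Q_{2r}$, with $A$ measurable, bounded and uniformly elliptic. Let $g_r=(|Q_{2r}|^{-1}\int_{Q_{2r}}|\mathbf g|^{10})^{1/10}$. There are $\alpha\in(0,\frac12)$, $m_0>2$ and $c$, depending only on the ellipticity constants, such that

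$$
\operatorname*{osc}_{Q_{\tau r}}\sigma\le c\,\tau^\alpha r\,\big([\nabla\sigma]_{2r}+g_r\big)\quad(0<\tau\le1),\qquad
[\nabla\sigma]_r\le c\,\Big(r^{-1}\operatorname*{osc}_{Q_{2r}}\sigma+g_r\Big),
$$

$$
\Big(\frac1{|Q_r|}\int_{Q_r}|\nabla\sigma|^{m_0}\Big)^{1/m_0}\le c\,\big([\nabla\sigma]_{2r}+g_r\big).
$$

If $\mathbf g=0$, then also $\sup_{Q_r}|\sigma|+\tau^{-\alpha}\operatorname{osc}_{Q_{\tau r}}\sigma\le c[\sigma]_{2r}$. These are the De Giorgi–Nash–Moser, Poincaré and Caccioppoli inequalities [LSU, Chapter III], [Li, Chapter VI], and the parabolic Meyers estimate [GS, ABES].

We also use the $W^{2,1}_m$ theory of the heat equation [LSU, Chapter IV] and Campanato's characterization of Hölder continuity [Li, Chapter IV].

**Lemma 5.6 (The Velocity).** *In the situation of (F1), let also $v_0\in W^{1,\infty}$. Then $u$ and $\nabla v$ are bounded in $L^m(Q)$ for every $m<\infty$, in terms of the norms of the data. If $v'$ satisfies (5.1) and (5.2) with data $v_0'\in H$ and $b'\in L^\infty(Q)$, then*

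$$
\|(v-v')(t)\|^2+\int_0^t\|v-v'\|_{H^1}^2\le c\|v_0-v_0'\|^2+c\int_0^t\|b-b'\|^2 .\tag{5.7}
$$

*Proof.* We first estimate the shear $U=\partial_zv$, in the spirit of [CLT]. It vanishes on $\partial\Omega$ and satisfies, in $L^2(0,T;H^{-1})$,

$$
\partial_tU+(u\cdot\nabla)U+(U\cdot\nabla_h)v-(\nabla_h\cdot v)U+fU^\perp+\nabla_hb=\nu_1\Delta_hU+\nu_2\partial_z^2U .
$$

Let $m\ge2$ and $U_k=\min\{|U|,k\}$, and put

$$
\Psi_k=\int_0^{|U|}\min\{\varrho,k\}^{m-2}\varrho\,d\varrho\ \ge\ \tfrac1mU_k^{m-2}|U|^2 .
$$

Test with $U_k^{m-2}U$. The transport and Coriolis terms vanish. In the other lower-order terms, integrate by parts to move the horizontal derivative off $v$ and $b$. This gives

$$
\frac d{dt}\int_\Omega\Psi_k+\min\{\nu_1,\nu_2\}\int_\Omega U_k^{m-2}|\nabla U|^2\le c\int_\Omega(1+|v||U|)\,U_k^{m-2}|\nabla U| .
$$

Hence $\frac d{dt}\int\Psi_k\le c(1+\|v\|_{L^\infty}^2)(1+\int\Psi_k)$. The coefficient is integrable in time, since $H^2\subset L^\infty$. Gronwall's inequality and $k\to\infty$ give $U\in L^\infty(0,T;L^m)$. The vertical mean of $v$ is bounded in $H^1(\mathbb T^2)$, so also $v\in L^\infty(0,T;L^m)$.

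After even reflection in $z$, the velocity solves an anisotropic heat equation on a three-dimensional torus. Its right-hand side is

$$
-\mathbb P\Big((v\cdot\nabla_h)v+wU+fv^\perp+\nabla_h\int_{-h}^zb\,dz'\Big).
$$

The hydrostatic projection $\mathbb P$ is a Fourier multiplier that is bounded on $L^m$ for $1<m<\infty$. The initial value and the buoyancy term contribute functions whose gradients lie in every $L^m(Q)$.

Suppose that $\nabla v\in L^m(Q)$. Then $w\in L^m(Q)$, and the remaining terms lie in $L^{m'}(Q)$ for all $m'<m$. The heat kernel bounds give $\nabla v\in L^{m''}(Q)$ for every finite $m''$ with $1/m''>1/m-1/5$. Starting from $m=2$, three steps reach every finite exponent.

In particular $u'\otimes v':\nabla v$ is integrable. By approximation with Fejér means, $v$ is an admissible test function in the equation for $v'$. Combine this with the equation for $v$ and with (5.2). For the differences, marked by hats, we get

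$$
\tfrac12\|\hat v(t)\|^2+\int_0^t\mathfrak a(\hat v,\hat v)\le\tfrac12\|\hat v_0\|^2+\int_0^t\Big(\|\hat u\|\,\|\nabla v\|_{L^6}\|\hat v\|_{L^3}+\|\hat b\|\,\|\hat w\|\Big).
$$

Now $\|\hat u\|\le c\|\hat v\|_{H^1}$ and $\|\hat v\|_{L^3}^2\le c\|\hat v\|\|\hat v\|_{H^1}$, and $\|\nabla v\|_{L^6}^4$ is integrable in time. The inequalities of Young and Gronwall give (5.7). ∎

Define the excess of a vector field $g$ by $E(g,r)=\min_{X\in\mathbb R^3}[g-X]_r$. From now on $c$ is independent of $\tau$, while $c_\tau$ may depend on it.

**Lemma 5.7 (Comparison).** *Let $\mathcal A:\mathbb R^3\to\mathbb R^3$ be Lipschitz and strongly monotone. Let $\partial_t\sigma=\nabla\cdot(\mathcal A(\nabla\sigma)+\mathbf g)$ in $Q_r$, with $\nabla\sigma,\mathbf g\in L^2(Q_r)$. Then for $0<\tau\le\frac12$,*

$$
[\nabla\sigma]_{\tau r}\le c[\nabla\sigma]_r+c_\tau[\mathbf g]_r,\qquad
E(\nabla\sigma,\tau r)\le c\,\tau^\alpha E(\nabla\sigma,r)+c_\tau[\mathbf g]_r .
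$$

*The exponent $\alpha>0$ and the constants depend on $\mathcal A$ only through its Lipschitz and monotonicity constants.*

*Proof.* By the theory of monotone operators there is a solution of $\partial_t\bar\sigma=\nabla\cdot\mathcal A(\nabla\bar\sigma)$ with $\bar\sigma=\sigma$ on the parabolic boundary of $Q_r$. Testing with $\sigma-\bar\sigma$ gives $[\nabla\sigma-\nabla\bar\sigma]_r\le c[\mathbf g]_r$.

Spatial difference quotients of $\bar\sigma$, minus any constant, solve homogeneous uniformly parabolic equations. By (F2), for every $X\in\mathbb R^3$,

$$
\sup_{Q_{r/2}}|\nabla\bar\sigma-X|+\tau^{-\alpha}\operatorname*{osc}_{Q_{\tau r}}\nabla\bar\sigma\le c\,[\nabla\bar\sigma-X]_r .
$$

The triangle inequality gives both assertions, with $c_\tau=c\tau^{-5/2}$. ∎

We turn to the theorem. Steps 1, 2, 3, 5 and 6 are written for all $R\le\infty$, since they are used again for the limited system. We fix one exponent $\alpha\in(0,\frac12)$ that is valid in all applications of (F2) and Lemma 5.7.

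#### Step 1: *Hölder Continuity of the Tracers*

The buoyancy $b=B(C,z)$ is bounded, and it lies in $L^2(0,T;H^1)$. Testing (5.3) with $C$ bounds this norm by the data. By (5.7), $v$ is the solution given by (F1). So $u\in L^m(Q)$ for all $m<\infty$.

Let $\chi$ vanish within the distance $4\eta$ of $\partial\Omega$. There each tracer solves a heat equation with constant coefficients and right-hand side $-u\cdot\nabla C$. Passing to $(\theta-\theta^*)e^{k_\theta z/K_D}$ near $\Gamma_u$ turns the Robin condition into a Neumann condition, and we reflect evenly. The reflected initial values lie in $W^{2,\infty}$. The bootstrap of Lemma 5.6, with cut-off functions in $z$, gives $C\in W^{2,1}_m$ for all $m<\infty$ within the distance $3\eta$ of $\partial\Omega$. All points of this layer are therefore regular.

From now on $\operatorname{dist}(x_0,\partial\Omega)\ge\eta$, $t_0\le T$ and $r\le\min\{1,\eta/4\}$. For $t<0$ we set $C=C_0$, $u=0$ and $J=J^0:=J_R(x,\beta(C_0,z),\nabla C_0)$. The field $J^0$ is Lipschitz in $x$. Across $t=0$ we then have

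$$
\partial_tC=\nabla\cdot(J+\mathbf g),\qquad \mathbf g=-u\otimes C-1_{\{t<0\}}J^0 .\tag{5.8}
$$

Since $u\in L^{20/\alpha}$, we have $g_r+[u]_r\le cr^{-\alpha/4}$. By Lemma 4.5 i), (F2) applies to each tracer. Put

$$
\omega(r)=r+\operatorname*{osc}_{Q_r}C,\qquad G(r)=[\nabla C]_r+r^{-\alpha/4}.
$$

We obtain, uniformly in $y_0$,

$$
\omega(r)\le cr^\alpha,\qquad rG(r)\le cr^\alpha,\qquad \omega(r/2)\le c\,rG(r).\tag{5.9}
$$

This proves i). The Hölder norm of $C$ depends only on the data, the ellipticity constants and the $L^m$ norms of $u$.

In $Q_r$ we may add the divergence-free field $u\otimes C(y_0)+1_{\{t<0\}}J^0(x_0)$ to $\mathbf g$. So (5.8) also holds with a field satisfying

$$
[\mathbf g]_r\le c\,\omega(r)\,r^{-\alpha/4}\le c\,r^{\alpha/2}.\tag{5.10}
$$

#### Step 2: *The Locally Referenced Buoyancy*

Let $\beta^0=\beta(y_0)$ and $\sigma=\beta^0\cdot C$. On $Q_r$ we have $|\beta-\beta^0|\le c\,\omega(r)$. Since $J\beta=F(x,N)$ and $F$ is Lipschitz,

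$$
|\nabla\sigma-N|+|J\beta^0-F(x_0,\nabla\sigma)|\le c\,\big(|\beta-\beta^0|+r\big)|\nabla C|\le c\,\omega(r)|\nabla C| .\tag{5.11}
$$

Apply Lemma 5.7 to $\sigma$ with $\mathcal A=F(x_0,\cdot)$, and write $E(r)=E(N,r)$. By (5.10) and (5.11),

$$
[N]_{\tau r}\le c[N]_r+c_\tau\,\omega(r)G(r),\tag{5.12}
$$

$$
E(\tau r)\le c\,\tau^\alpha E(r)+c_\tau\,\omega(r)G(r).\tag{5.13}
$$

Below we iterate such inequalities along the radii $\tau^kr$. Intermediate radii cost only a factor $c_\tau$.

#### Step 3: *Regularity of $N$ Implies Regularity of $\nabla C$*

Suppose that $N$ is Hölder continuous near a point, for the parabolic metric and with an exponent $\alpha_1\le\alpha/2$. For $y_0$ near this point, apply Lemma 5.7 to $\theta$ with $\mathcal A=\mathcal H_R(x_0,N(y_0),\cdot)$. Put $Y(r)=1+[\nabla\theta]_r$. By Lemma 4.5 ii) and (5.10), the error field has size at most $cr^{\alpha_1}Y(r)$. Hence

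$$
Y(\tau r)\le(c+c_\tau r^{\alpha_1})Y(r),\qquad
E(\nabla\theta,\tau r)\le c\,\tau^\alpha E(\nabla\theta,r)+c_\tau r^{\alpha_1}Y(r).
$$

Choose first $\tau$ and then $r$ so small that $c+c_\tau r^{\alpha_1}\le\tau^{-\alpha_1/2}$ and $c\tau^\alpha\le\tau^{\alpha_1}$. Iteration gives $Y(r)\le cr^{-\alpha_1/2}$, and then $E(\nabla\theta,r)\le cr^{\alpha_1/2}$. By Campanato's theorem, $\nabla\theta$ is Hölder continuous near the point.

If $R=\infty$, the same argument applies to $S$. If $R<\infty$, we use $\nabla S=(N-\beta_1\nabla\theta)/\beta_2$. In both cases the point is regular.

#### Step 4: *The Singular Set*

Here $R=\infty$. Put $D(r)=rG(r)^2$, and note that $D(r)\ge r$. Using (5.13) at the radius $r/2$ and the last inequality of (5.9), we get for $\tau\le\frac14$

$$
E(\tau r)\le c\,\tau^\alpha E(r)+c_\tau D(r).\tag{5.14}
$$

Let $N_r$ be the mean of $N$ over $Q_r$, and let $1/m_1=1/2-1/m_0$. Since $\mathbb K$ is bounded and Lipschitz, Hölder's inequality and the Meyers estimate give

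$$
\big[(\mathbb K(x,N)-\mathbb K(x_0,N_r))\nabla C\big]_{r/2}\le c\,(E(r)+r)^{2/m_1}G(r).
$$

Apply Lemma 5.7 in $Q_{r/2}$ to each tracer, with the constant matrix $\mathbb K(x_0,N_r)$. Let $\alpha_2=\min\{\alpha/2,\,2/m_1\}$. If $E(r)+r\le1$, we obtain

$$
G(\tau r)\le\big(c\,\tau^{-\alpha/4}+c_\tau(E(r)+r)^{\alpha_2}\big)G(r).\tag{5.15}
$$

Fix $\tau\le\frac1{16}$ with $c\tau^\alpha\le\frac14$ and $c\tau^{-\alpha/4}+1\le\tau^{-1/4}$. We may assume $c_\tau\ge1$. Fix $\delta\in(0,1)$ with $c_\tau\delta^{\alpha_2}\le1$, and set

$$
Z(r)=E(r)+4c_\tau D(r).
$$

Suppose that $Z(r)<\delta$. Then $E(r)+r<\delta$, and (5.15) gives $D(\tau r)\le\tau^{1/2}D(r)\le\frac14D(r)$. Together with (5.14) this yields $Z(\tau r)\le\frac12Z(r)$.

For fixed $r$, the condition $Z(r)<\delta$ is open in $y_0$. If it holds at one point, then $E$ decays like a power of the radius, uniformly near that point. So $N$ is Hölder continuous there, and the point is regular by Step 3.

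Now suppose that $r[\nabla C]_r^2\to0$ at $y_0$. Then $D(r)\to0$, and (5.14) gives $E(\tau^kr)\to0$. Hence $y_0$ is regular. This proves the first part of (5.4). It applies in particular when $t_0=0$, since then $C=C_0$ in $Q_r$.

Thus $\limsup_{r\to0}r^{-4}\int_{Q_r}|\nabla C|^2>0$ at every singular point. Since $|\nabla C|^2$ is integrable, the Vitali covering argument of [CKN] gives $\mathcal P^4(\mathcal S)=0$.

Finally, suppose that the second part of (5.4) fails at $y_0$. Then $G(r)\le c'Y(r)$ for small $r$, where now $Y(r)=[N]_r+r^{-\alpha/4}$. By (5.9) and (5.12),

$$
Y(\tau r)\le(c\,\tau^{-\alpha/4}+c'c_\tau r^\alpha)\,Y(r)\le\tau^{-1/4}Y(r)
$$

for small $\tau$ and then small $r$. So $G(r)\le cr^{-1/4}$ and $D(r)\to0$, and $y_0$ is regular. This proves ii).

#### Step 5: *Solutions without Singular Points are Strong*

Assume that there is no singular point with $t\le T'$. Then $\nabla C$ is Hölder continuous for $t\le T'$, and $|\nabla C|\le\ell$ for some $\ell$. The matrix $W(\beta)$ of Lemma 4.5 iii) is continuous on $\overline Q$. Choose a smooth symmetric $\widetilde W\ge\frac12\mathrm{Id}$ so close to it that

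$$
(\hat J\,\widetilde W):\hat\xi\ge\tfrac\lambda8|\hat\xi|^2\tag{5.16}
$$

in the situation of that lemma.

Let $\partial^\varrho$ be a spatial difference quotient with step $\varrho$. Let $\phi(z)$ be a cut-off function that vanishes near $\partial\Omega$ and equals one at distances larger than $\eta$. The flux $J_R$ is locally Lipschitz in all its arguments, and $\beta$ is Lipschitz in $x$. Hence

$$
|\partial^\varrho J|\le c\,(1+|\nabla\partial^\varrho C|),\qquad
(\partial^\varrho J\,\widetilde W):\nabla\partial^\varrho C\ge\tfrac\lambda{16}|\nabla\partial^\varrho C|^2-c .
$$

Test the equation for $\partial^\varrho C$ with $\phi^2\widetilde W\partial^\varrho C$. In the transport term move $\partial^\varrho$ to the test function and use $u\cdot\nabla C\in L^2$. This bounds $\phi\nabla\partial^\varrho C$ in $L^2$, uniformly in $\varrho$. With the boundary estimate of Step 1 we get $C\in L^2(0,T';H^2)$. Then $\nabla\cdot J$ and $\partial_tC$ lie in $L^2$. This proves iii).

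#### Step 6: *Uniqueness and Continuous Dependence*

Let $\ell=\|\nabla C'\|_{L^\infty}$. Choose $\widetilde W$ as in (5.16), using the coefficient $\beta$ of the *weak* solution. By Step 1, the $C^1$ norm of $\widetilde W$ is controlled by $\ell$ and the data. Mark differences of the two solutions by hats, and write

$$
J-J'=\big(J_R(x,\beta,\nabla C)-J_R(x,\beta,\nabla C')\big)+\big(J_R(x,\beta,\nabla C')-J_R(x,\beta',\nabla C')\big).
$$

Lemma 4.5 iii) and (5.16) apply to the first bracket. The second is bounded by $c|\hat C|$. The transport terms differ by $u\cdot\nabla\hat C+\hat u\cdot\nabla C'$. Testing with $\widetilde W\hat C$ gives

$$
\begin{aligned}
\frac12\frac d{dt}(\widetilde W\hat C,\hat C)+\frac\lambda8\|\nabla\hat C\|^2
\le{}&c\|\hat C\|\,\|\hat C\|_{H^1}+c\|\hat C\|_{L^2(\Gamma_u)}^2\\
&+c\|u\|_{L^6}\|\nabla\hat C\|\,\|\hat C\|_{L^3}+c\|\hat u\|\,\|\hat C\| .
\end{aligned}
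$$

By the trace, interpolation and Young inequalities, the right-hand side is at most

$$
\tfrac\lambda8\|\nabla\hat C\|^2+c\big(1+\|u\|_{L^6}^4\big)\|\hat C\|^2+\|\hat v\|_{H^1}^2 .
$$

Integrate in time and use (5.7) with $|\hat b|\le c|\hat C|$. Gronwall's inequality gives (5.5). ∎

### 5.4 Proof of Theorem 5.4

In cases b) and c), weak solutions exist by Theorem 5.2. We construct them in case a), and then show that $\mathcal S=\emptyset$ for every weak solution in all three cases. Steps 5 and 6 of Section 5.3 then give strong regularity, uniqueness and (5.5).

#### Step 1: *Existence for the Limited System*

First let $\beta$ be a given continuous function with values as in Lemma 4.5. Let $u$ be a given divergence-free field, tangent to $\partial\Omega$ and in every $L^m(Q)$ with $m<\infty$. We solve (5.3) with $J=J_R(x,\beta,\nabla C)$ and an initial value in $I$.

By Lemma 4.5 i), this flux is continuous, coercive and of linear growth. As in Step 2 of Section 5.2, the problem with the extra term $\varepsilon(\nabla^2C,\nabla^2\varphi)$ has a solution $C_\varepsilon$ obeying the tracer bounds in (5.6). Then $C_\varepsilon$ is bounded in $L^{10/3}(Q)$, so $u\otimes C_\varepsilon$ is bounded in $L^2(Q)$. The Aubin–Lions theorem, the variance inequality and Lemma 4.6 ii) allow us to let $\varepsilon\to0$. By Lemma 4.5 i) and the maximum principle, the solution takes values in $I$.

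Now introduce a time delay. Put $C_n=C_0$ for $t\le0$, and $\bar C_n(t)=C_n(t-1/n)$. Let $v_n$ solve (5.1) with $b_n=B(\bar C_n,z)$. Let $C_n$ solve the problem above with the velocity $u_n$ and with $\beta^n=\beta(\bar C_n,z)$. This defines $(v_n,C_n)$ successively on intervals of length $1/n$. At each stage $\beta^n$ is continuous, because the Hölder estimate in Step 1 of Section 5.3 applies to the part of $C_n$ already constructed.

The functions $C_n$ take values in $I$ and are bounded in $L^2(0,T;H^1)$. By Lemma 5.6, $u_n$ is bounded in every $L^m(Q)$. So $C_n$ is bounded in a Hölder space on $\overline Q$. All these bounds are independent of $n$ and of $R\ge R_0$.

Along a subsequence, $C_n$ and $\bar C_n$ converge uniformly to some $C$, and $\beta^n\to\beta(C,z)$ uniformly. By (5.7), $v_n$ converges in $L^2(0,T;V)$ to the solution of (5.1) with $b=B(C,z)$. The variance inequality and Lemma 4.6 ii) identify the weak limit of the fluxes as $J_R(x,\beta,\nabla C)$. Thus $(v,C)$ is a weak solution of the limited system.

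Since the bounds do not depend on $R$, the same argument applies to solutions with $R_n\to\infty$. It gives the last assertion of the theorem. The limiter is active only where $|\nabla\theta|>R$, and by Chebyshev's inequality this set has measure at most $c/R^2$.

#### Step 2: *Regularity in Case a)*

Apply Lemma 5.7 to $\theta$ with $\mathcal A(\zeta)=\mathbb K_0\zeta$. The last part of Lemma 4.5 ii) and (5.10) give

$$
[\nabla\theta]_{\tau r}\le c[\nabla\theta]_r+c_\tau(1+[N]_r).
$$

By (3.1), $|\nabla C|\le c(|\nabla\theta|+|N|)$. So (5.9) and (5.12) give

$$
[N]_{\tau r}\le c[N]_r+c_\tau r^{\alpha/2}\big(1+[\nabla\theta]_r+[N]_r\big).
$$

We may take the same constants $c,c_\tau\ge1$ in both inequalities. The quantity $Y(r)=[\nabla\theta]_r+c_\tau(1+[N]_r)$ then satisfies

$$
Y(\tau r)\le\big(c+1+c_\tau^2r^{\alpha/2}\big)Y(r).
$$

Choose $\tau$ with $c+2\le\tau^{-\alpha/4}$, and then $r$ with $c_\tau^2r^{\alpha/2}\le1$. Iteration gives $G(r)\le cr^{-\alpha/4}$, uniformly in $y_0$. Now (5.13) becomes

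$$
E(\tau r)\le c\,\tau^\alpha E(r)+c_\tau r^{\alpha/2}\qquad(0<\tau\le\tfrac12).\tag{5.17}
$$

Iterating with a small $\tau$ gives $E(r)\le cr^{\alpha/2}$, uniformly in $y_0$. So $N$ is Hölder continuous, and $\mathcal S=\emptyset$ by Step 3 of Section 5.3.

#### Step 3: *Regularity in Cases b) and c)*

In case b), apply Lemma 5.7 to both tracers with $\mathcal A(\zeta)=\mathbb K_0\zeta$. For $Y(r)=1+[\nabla C]_r$ we get

$$
Y(\tau r)\le\big(c^0+c^0_\tau\varepsilon_*+c_\tau r^{\alpha/2}\big)Y(r).
$$

Here $c^0$ depends only on $\mathbb K_0$, and $c^0_\tau$ only on $\mathbb K_0$ and $\tau$. Choose $\tau$ with $c^0+2\le\tau^{-1/4}$, and put $\varepsilon_*=1/c_\tau^0$. Then $Y(r)\le cr^{-1/4}$ at every point. By (5.4), $\mathcal S=\emptyset$.

In case c), $\beta$ depends only on $z$. So (5.11) holds with $r$ in place of $\omega(r)$. By (5.9) and (5.10), the error term in (5.13) is then at most $c_\tau(rG(r)+r^{\alpha/2})\le c_\tau r^{\alpha/2}$. Thus (5.17) holds, and $\mathcal S=\emptyset$ as in Step 2. ∎

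**Remark 5.8 (Sharpness of the Regularity Criterion).** Monotonicity alone does not give interior regularity for the tracer equations. The following example adapts one of Meyers [Me]. Let $0<a\le\frac12$ and $B=S+2\theta^2$. Let $\phi:[0,\infty)\to[0,1]$ be smooth, zero near $0$ and equal to one on $[1,\infty)$. Then

$$
\mathbb K(N)=\mathrm{Id}-(1-a^2)\,\phi(|N|)\,\big(\mathrm{Id}-N\otimes N/|N|^2\big)
$$

is a Lipschitz closure with $F(N)=N$. In horizontal polar coordinates $(\varrho,\vartheta)$ put

$$
\theta=\varrho^a\cos\vartheta,\qquad S=-\varrho^{2a}\cos2\vartheta .
$$

Then $B=\varrho^{2a}$. Near the axis, $\mathbb K$ therefore has the radial eigenvalue $1$ and the angular eigenvalue $a^2$. Both tracers are weak solutions of $\nabla\cdot(\mathbb K(N)\nabla C)=0$ there, and $\nabla\theta$ is unbounded. For $a=\frac12$ the quantity $r[\nabla C]_r^2$ stays bounded on the axis. So the power of $r$ in (5.4) cannot be improved by a local argument that uses only Definition 4.1.

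In this example the dianeutral diffusivity exceeds the isoneutral one, and the momentum equation is not solved. It does not decide whether cabbeling can create singular points for oceanic parameters.
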